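\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\DR}{\textnormal{DR}}
\newcommand{\Fr}{\textnormal{Fr}}
\newcommand{\TFr}{\textnormal{TFr}}
\newcommand{\ext}{\textnormal{ext}}
\newcommand{\orb}{\textnormal{orb}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\title{$p$-adic Berglund-H\"ubsch Duality via Paths and Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

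\begin{abstract}
  The $p$-adic cohomology of an invertible Landau-Ginzburg orbifold
  carries a Frobenius endomorphism. Aldi and Peruni\v{c}i\'{c} proved
  that an explicit twist of it commutes with Berglund-H\"ubsch duality.
  We give a short proof of their theorem. It follows formally from the
  fact that each sector has cohomology in a single degree, and we
  establish this fact directly for overconvergent series by means of two
  explicit homotopies.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
The mirror construction of Berglund and H\"ubsch \cite{BH} pairs an
invertible polynomial $W_A$ with the polynomial $W_{A^T}$ whose exponent
matrix is the transpose. Kreuzer \cite{Kre} and Krawitz \cite{Kra}
matched the state spaces of the corresponding orbifolds using monomial
bases, and Borisov \cite{B} realized the duality on complexes. Aldi and
Peruni\v{c}i\'{c} \cite{AP} deformed Borisov's construction to a complex
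$\cC_A^\dagger$ of overconvergent $p$-adic series, equipped with a
duality isomorphism
$\Delta^A\colon\cC_A^\dagger\to\cC_{A^T}^\dagger$ and a Frobenius
endomorphism $\Fr_A$. Their main result \cite[Theorem 9.5]{AP} states
that
\[
H(\Delta^A)H(\TFr_A)=H(\TFr_{A^T})H(\Delta^A)\,,\qquad
\TFr_A=\Fr_A\,p^{(\#_A-\#_A^\vee)/2}\,,
\]
where $\#_A$ and $\#_A^\vee$ are diagonal operators that count
non-integral exponents.

The proof in \cite{AP} passes from overconvergent series to polynomials,
then to a larger complex, to de Rham complexes, and finally to Milnor
rings. It expresses the failure of $\Fr_A$ to commute with $\Delta^A$
through two bigradings, and evaluates that expression on Kreuzer's bases.
The sequels \cite{AP2,AP3} compute Frobenius eigenvalues when $\det A$
divides $p-1$, and rely on the same description of the cohomology.

Our proof stays inside $\cC_A^\dagger$. Write $\Fr_A=\Theta_Ap^{N_A}$,
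where $N_A$ is the cohomological degree. The operator $\Theta_A$ visibly
commutes with $\Delta^A$. If $N_A=n+\#_A^\vee$ on cohomology, where $n$
is the number of variables, then
\[
H(\TFr_A)=H(\Theta_A)\,p^{\,n+(\#_A+\#_A^\vee)/2}\,,
\]
and the theorem follows because $\Delta^A$ interchanges $\#$ and
$\#^\vee$. So all that is needed is a vanishing statement. To prove it we
write the differential as a sum over the vertices of a graph whose
components are paths and cycles. One homotopy shortens paths, and another
handles graphs with no edges. A cycle can be cut open in two ways, which
bound the degree from opposite sides. No comparison theorem, spectral
sequence, Milnor ring, monomial basis or second bigrading is involved.
The only results we quote are the classification of invertible
polynomials and Dwork's estimate for his exponential, which is needed to
define $\Fr_A$.

The complexes and the operators on them are those of \cite{AP}. The
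vanishing statement is implicit in Sections 6--8 of that paper, and a
form of it is read off from the bases in the proof of
\cite[Theorem 3.6]{AP2}. Our contribution is its direct proof, together
with the observation that, applied to both $A$ and $A^T$, it is enough.
The one-variable division in Lemma~\ref{lem:division} is classical in
Dwork's treatment of Gauss sums (see \cite{L}). Splitting at a vertex and
shortening a path from a leaf are adapted from the theory of independence
complexes \cite{Ko,E,Ad}. Graphs attached to invertible polynomials
appear in \cite{KS}, and Gu\'er\'e \cite{G} uses decorated graphs to
index their state spaces.

Sections 2 and 3 introduce the graph and the complex. We construct the
homotopies in Section 4, prove the vanishing statement in Section 5, and
deduce the theorem in Section 6. Section 7 is a complement that the proof
does not use: it checks that the theorem transfers to the other models of
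the cohomology considered in \cite{AP}. Section 8 contains two examples.

\section{Invertible Polynomials}

Vectors are rows. Given an $n\times n$ matrix $A$ of non-negative
integers with $\det A\neq0$, set
\[
u_i=\prod_{j}x_j^{A_{ij}}\,,\qquad v_j=\prod_{i}y_i^{A_{ij}}\,,\qquad
W_A(x)=\sum_iu_i\,,\qquad W_{A^T}(y)=\sum_jv_j\,.
\]
We assume that $A$ is \emph{Berglund-H\"ubsch}, that is, $W_A$ is an
invertible polynomial. As in \cite[Proposition 2.3]{AP}, we use this
notion in the form given by the classification \cite{KS,Kre}: $W_A$ is a
sum, in disjoint sets of variables, of chains and loops
\[
x_1^{k_1}x_2+\dots+x_{m-1}^{k_{m-1}}x_m+x_m^{k_m}\,,\qquad
x_1^{k_1}x_2+\dots+x_{m-1}^{k_{m-1}}x_m+x_m^{k_m}x_1\,.
\]
All exponents $k_i\geq1$ are allowed. Equivalently, after reordering the
rows,
\begin{equation}\label{eq:normal}
\parbox{0.8\textwidth}{the diagonal entries of $A$ are positive, and each
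row and each column has at most one other nonzero entry, which equals
$1$.}
\end{equation}
In particular $A^T$ is also Berglund-H\"ubsch.

Let $\Gamma_A$ be the bipartite graph with vertices
$u_1,\dots,u_n,v_1,\dots,v_n$ in which $u_i$ is adjacent to $v_j$ when
$A_{ij}\ne0$. Every vertex has at most two neighbors.

\begin{lemma}\label{lem:neighbors}
Assume \eqref{eq:normal}. Let $a,b\in\Q^n$ be such that $aA$ and $bA^T$
are integral, and put $S=\{i\mid a_i\notin\Z\}$ and
$T=\{j\mid b_j\notin\Z\}$. Then the set of neighbors of
$\{u_i\}_{i\in S}$ is $\{v_i\}_{i\in S}$, and the set of neighbors of
$\{v_j\}_{j\in T}$ is $\{u_j\}_{j\in T}$.
\end{lemma}

\begin{proof}
Each $u_i$ is adjacent to $v_i$. If $u_i$ is adjacent to $v_j$ with
$j\neq i$, then $(aA)_j=a_i+A_{jj}a_j$ and $(bA^T)_i=A_{ii}b_i+b_j$ are
integers. Hence $i\in S$ implies $j\in S$, and $j\in T$ implies $i\in T$.
\end{proof}

\section{The Basic Complex}

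Fix a prime $p$ not dividing $\det A$. This includes the primes
$p>|\det A|$ considered in \cite{AP}. Let $\K=\C_p$, with $|p|_p=p^{-1}$,
and fix $\pi\in\K$ with $\pi^{p-1}=-p$.

For $\gamma,\lambda\in\Z_{\ge0}^n$ we write
\[
m=x^\gamma y^\lambda=u^av^b\,,\qquad a=\gamma A^{-1}\,,\quad
b=\lambda A^{-T}\,.
\]
We call $a_i$ and $b_j$ the \emph{exponents} of the vertices $u_i$ and
$v_j$ in $m$. They lie in $\Q\cap\Z_p$. The \emph{weight} of $m$ is
$w(m)=\sum_i(\gamma_i+\lambda_i)$. A series $f=\sum f_mm$ over $\K$ is
\emph{overconvergent} if $\|f\|_\rho=\sup_m|f_m|_p\,\rho^{-w(m)}$ is
finite for some $0<\rho<1$.

Let $\cR_A^\dagger$ be the ring of overconvergent series in the monomials
with $b\geq0$, where a monomial is set to zero if $\gamma_jb_j>0$ for
some $j$. Let $\cS_A^\dagger$ be the subring where also $a\geq0$. Since
$\gamma b^T=aAb^T$, a monomial vanishes in $\cS_A^\dagger$ exactly when
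two adjacent vertices both have positive exponent.

To each vertex $t$ we attach the operator
\[
L_t(m)=\pi^{-1}(\text{exponent of $t$ in $m$})\,m+t\,m\,.
\]
These operators commute. Let $\Lambda=\bigwedge(\K^n)$, with basis $e^I$
for $I\subseteq\{1,\dots,n\}$, and let $e_j$ and $e_j^\vee$ denote
exterior multiplication and contraction. Put
\begin{align*}
c_{u_i}&=E_{A,i}=\pi\sum_jA_{ij}e_j\,,& c_{v_j}&=e_j^\vee\,,\\
c_{u_i}^*&=E_{A,i}^\vee=\pi^{-1}\sum_j(A^{-1})_{ji}e_j^\vee\,,&
c_{v_j}^*&=e_j\,.
\end{align*}
With brackets denoting anticommutators,
\[
[c_s,c_t^*]=\delta_{st}\,,\qquad [c_{u_i},c_{v_j}]=\pi A_{ij}\,,\qquad
[c_s,c_t]=0\ \text{ unless $s$ and $t$ are adjacent.}
\]
The complexes of \cite{AP} are
$\cB_A^\dagger=\cR_A^\dagger\otimes\Lambda$ and its subcomplex
$\cC_A^\dagger=\cS_A^\dagger\otimes\Lambda$, with differential
\[
D_A=\sum_tL_tc_t=d_A+d_A^\vee\,,\qquad d_A=\sum_iL_{u_i}E_{A,i}\,,\quad
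d_A^\vee=\sum_jL_{v_j}e_j^\vee\,.
\]
Let $\ext$ and $Q_A^\vee$ multiply $u^av^be^I$ by $|I|$ and by
$|\{j\notin I\mid b_j>0\}|$, respectively. The \emph{degree} is
$N_A=\ext+2Q_A^\vee$, which is written $Q_A+Q_A^\vee$ in \cite{AP}.

\begin{lemma}\label{lem:degree}
We have $D_A^2=0$. The operators $d_A$ and $d_A^\vee$ change
$(\ext,Q_A^\vee)$ by $(1,0)$ and $(-1,1)$, respectively. In particular
$D_A$ has degree $1$.
\end{lemma}

\begin{proof}
Write $d_A=\sum_jX_je_j$, where
$X_j=\pi\sum_iA_{ij}L_{u_i}=x_j\partial_{x_j}+\pi x_j(\partial_{x_j}W_A)$.
Monomials in the image of $X_j$ have $\gamma_j>0$ and hence $b_j=0$,
while those in the image of $L_{v_j}$ have $b_j>0$. Thus
$D_A^2=\sum_jX_jL_{v_j}=0$. The second claim follows too, since $X_j$
does not change $b$ and $L_{v_j}$ changes only $b_j$.
\end{proof}

Both complexes are finite direct sums of \emph{sectors}, indexed by the
class of $(a,b)$ modulo $\Z^{2n}$. The sets $S$ and $T$ of
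Lemma~\ref{lem:neighbors} depend only on the sector. The operators $\#_A$
and $\#_A^\vee$ act on it as the scalars $|S|$ and $|T|$.

\section{Two Homotopies}

Fix a sector of $\cC_A^\dagger$. Label each vertex \emph{empty},
\emph{occupied} or \emph{free}, in such a way that vertices with
non-integral exponent are occupied and all neighbors of an occupied
vertex are empty. Keep only the monomials in which the empty vertices
have exponent zero and the occupied ones have positive exponent. Since
$D_A$ never lowers an exponent, this gives a graded subquotient $\cX$ of
the sector, with differential
\[
D=\sum_{t\text{ non-empty}}L_tc_t\,.
\]
We call $\cX$ a \emph{cell}. \emph{Splitting} it at a free vertex $t$
means forming the short exact sequence of cells
\begin{equation}\label{eq:split}
0\to\cX'\to\cX\to\cX''\to0\,,
\end{equation}
where in $\cX'$ the vertex $t$ is occupied and its neighbors are empty,
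and in $\cX''$ the vertex $t$ is empty.

Both homotopies come from division with remainder in one variable.

\begin{lemma}\label{lem:division}
Let $\xi\in\Z_p$ and let $L=\pi^{-1}t\partial_t+t$ act on $t^\xi\K[t]$.
For $0\le l\le k$ put $g_{k,l}=(-\pi)^{-l}\,l!\binom{\xi+k-1}{l}$, and
define
\[
h(t^{\xi+k})=\sum_{l=0}^{k-1}g_{k,l}\,t^{\xi+k-1-l}\,,\qquad
r(t^{\xi+k})=g_{k,k}\,t^\xi\,.
\]
Then $Lh=1-r$, $hL=1$, and $|g_{k,l}|_p\le p(k+1)$.
\end{lemma}

\begin{proof}
Since $g_{k,l+1}=-\pi^{-1}(\xi+k-1-l)g_{k,l}$, the sum $Lh(t^{\xi+k})$
telescopes to $t^{\xi+k}-g_{k,k}t^\xi$. It follows that
$L(hLf-f)\in\K t^\xi$ for all $f$. As $L$ raises the top exponent of
every nonzero element, $hLf=f$. Finally, the binomial coefficient lies in
$\Z_p$, and Legendre's formula gives
$|l!/\pi^l|_p=p^{\sigma(l)/(p-1)}\le p(l+1)$, where $\sigma(l)$ is the
sum of the digits of $l$ in base $p$.
\end{proof}

For a non-empty vertex $t$ of a cell, take $\xi$ to be its least allowed
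exponent, and let $h_t$ and $r_t$ act by these formulas on the power of
$t$ in each monomial $m$. They do not increase weights, and their
coefficients on $m$ are bounded by $p(w(m)+1)$. Hence they act termwise
on overconvergent series, with $\|h_tf\|_{\sqrt\rho}$ and
$\|r_tf\|_{\sqrt\rho}$ at most $C_\rho\|f\|_\rho$. By continuity,
identities involving them can be checked on monomials. They commute with
$L_s$ for every non-empty $s$ that is neither equal nor adjacent to $t$.

\begin{lemma}\label{lem:edge}
If a cell has two adjacent free vertices $s,t$ all of whose other
neighbors are empty, then it is acyclic.
\end{lemma}

\begin{proof}
Let $P_s$ and $P_t$ project onto the monomials in which $s$, respectively
$t$, has positive exponent. Here $\xi=0$, so $g_{k,k}=0$ for $k>0$.
Moreover $L_s$ and $h_s$ kill the image of $P_t$.
Lemma~\ref{lem:division} therefore gives $L_sh_s=P_s$ and
$h_sL_s=1-P_t$, and likewise with $s$ and $t$ exchanged. The terms of $D$
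indexed by other vertices anticommute with $h_sc_t+h_tc_s$, and
$c_s^2=c_t^2=0$. Hence
\[
[D,h_sc_t+h_tc_s]=(L_sh_s+h_tL_t)\,c_sc_t+(L_th_t+h_sL_s)\,c_tc_s
=[c_s,c_t]\,,
\]
which is a nonzero scalar.
\end{proof}

\begin{lemma}\label{lem:noedge}
Suppose that a cell has exactly $n$ non-empty vertices, no two of them
adjacent. Then its cohomology is concentrated in degree $n+\chi$, where
\[
\chi=|\{j\mid v_j\text{ is occupied}\}|-|\{j\mid v_j\text{ is free}\}|\,.
\]
\end{lemma}

\begin{proof}
For each non-empty $t$, Lemma~\ref{lem:division} gives
\begin{equation}\label{eq:koszul}
[D,h_tc_t^*]=L_th_t\,c_tc_t^*+h_tL_t\,c_t^*c_t=1-r_t\,c_tc_t^*\,.
\end{equation}
So $\Pi=\prod_tr_tc_tc_t^*$, the product over the non-empty vertices, is
a chain map inducing the identity on cohomology. Its image consists of
elements $m_0\omega$, where $m_0$ is the monomial with least exponents
and $\omega\in(\prod_tc_t)\Lambda$.

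Let $I=\{j\mid v_j\text{ is empty}\}$, so that exactly $|I|$ of the $u_i$
are non-empty. The $c_t$ in the product anticommute. Hence $\omega$ is
killed by $e_j^\vee$ for all $j\notin I$, and is divisible by a product
of $|I|$ linear forms $E_{A,i}$. Thus $\omega\in\K e^I$. The degree of
$m_0e^I$ is $|I|$ plus twice the number of occupied $v_j$, which equals
$n+\chi$.
\end{proof}

\section{Paths and Cycles}

The \emph{free graph} of a cell is the subgraph of $\Gamma_A$ induced on
the free vertices. Note that a neighbor of a free vertex is free or
empty.

\begin{lemma}\label{lem:path}
Let the path $t_1,\dots,t_\ell$ be a component of the free graph of a
cell $\cX$. Then either $\cX$ is acyclic, or it has the same graded
cohomology as the cell in which $t_1,\dots,t_\ell$ are relabeled, with
period four, as
\[
\text{free, empty, occupied, empty, free, empty, occupied, empty, \dots}
\]
\end{lemma}

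\begin{proof}
For $\ell\le1$ there is nothing to prove, and for $\ell=2$ the cell is
acyclic by Lemma~\ref{lem:edge}. For $\ell\ge3$, split at $t_3$. The
quotient $\cX''$ is acyclic by Lemma~\ref{lem:edge} applied to $t_1,t_2$,
so $H(\cX)=H(\cX')$. In $\cX'$ the vertices $t_i$ with $i\le4$ have the
stated labels, and we apply induction to $t_5,\dots,t_\ell$.
\end{proof}

\begin{proposition}\label{prop:concentration}
On $H(\cC_A^\dagger)$ we have $N_A=n+\#_A^\vee$.
\end{proposition}

\begin{proof}
Reordering the rows of $A$ only renumbers the $u_i$ and the $y_i$, so we
may assume \eqref{eq:normal}. Fix a sector. If $i\in S\cap T$, then $u_i$
and $v_i$ always have positive exponent and the sector is zero.
Otherwise, by Lemma~\ref{lem:neighbors}, the sector is the cell in which
$(u_i,v_i)$ is labeled (occupied, empty) for $i\in S$, (empty, occupied)
for $i\in T$, and (free, free) for all other $i$. The free vertices come
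in adjacent pairs, so each component of the free graph is a path or a
cycle with an even number of vertices.

Choose one vertex on each of these cycles and split at all the chosen
vertices. This breaks the sector into finitely many cells whose free
graphs are unions of paths. In each cell apply Lemma~\ref{lem:path} to
every path, starting from an end of type $u$ whenever there is one.
Unless the cell is acyclic, we reach a cell with no two adjacent
non-empty vertices.

A path with $\ell$ vertices keeps $\lceil\ell/2\rceil$ non-empty ones. If
it starts with a $u$, all its $v$'s become empty, and it contributes $0$
to $\chi$. If it starts with a $v$, its $v$'s are alternately free and
occupied, and it contributes $0$ or $-1$. For a component of the original
free graph with $2k$ vertices, the possibilities are therefore as
follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
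\hline
component & $\ell$ & path starts with & total contribution to $\chi$\\
\hline
path & $2k$ & $u$ & $0$\\
\hline
cycle, chosen $v$ empty & $2k-1$ & $u$ & $0$\\
cycle, chosen $v$ occupied & $2k-3$ & $v$ & $1$ or $0$\\
\hline
cycle, chosen $u$ empty & $2k-1$ & $v$ & $0$ or $-1$\\
cycle, chosen $u$ occupied & $2k-3$ & $u$ & $0$\\
\hline
\end{tabular}
\end{center}
In every row exactly $k$ vertices remain non-empty, counting the chosen
vertex when it is occupied. So there are $n$ non-empty vertices in all,
and Lemma~\ref{lem:noedge} applies. Its $\chi$ is $|T|$ plus the
contributions in the table.

If all the chosen vertices are $v$'s, then $\chi\geq|T|$ in every case,
and the long exact sequences of \eqref{eq:split} show that the sector has
no cohomology in degrees below $n+|T|$. If all of them are $u$'s, then
$\chi\le|T|$, so it has none in degrees above $n+|T|$.
\end{proof}

\section{The Frobenius Endomorphism}

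By Dwork's estimate \cite{D} (see also \cite[Chapter 14]{L}), the
coefficient of $t^k$ in $\exp(\pi(t-t^p))$ has $p$-adic order at least
$k(p-1)/p^2$. The constant term is $1$, so the reciprocal series
$Z(t)=\exp(\pi(t^p-t))$ satisfies the same bound. We can therefore define
an operator on $\cB_A^\dagger$, preserving $\cC_A^\dagger$, by
\[
\Theta_A\big(f(x,y)\,\omega\big)=\prod_{i=1}^nZ(u_i)Z(v_i)\cdot
f(x^p,y^p)\,\omega\,,\qquad\omega\in\Lambda\,.
\]
Fix a square root $p^{1/2}\in\K$. It is written $(\kappa\pi)^{(p-1)/2}$
in \cite{AP}, and $\Theta_A$ is written $\Theta_A''\Theta_A'$. The
\emph{Frobenius} and \emph{twisted Frobenius} endomorphisms are
\[
\Fr_A=\Theta_A\,p^{N_A}\,,\qquad
\TFr_A=\Fr_A\,p^{(\#_A-\#_A^\vee)/2}\,.
\]

\begin{lemma}\label{lem:theta}
We have $D_A\Theta_A=p\,\Theta_AD_A$.
\end{lemma}

\begin{proof}
Substituting $p$-th powers multiplies all exponents by $p$, and
$\pi^{-1}tZ'(t)+tZ(t)=p\,t^pZ(t)$. By the Leibniz rule,
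$L_t\Theta_A=p\,\Theta_AL_t$ for every vertex $t$.
\end{proof}

The \emph{duality map} is the linear bijection
$\Delta^A\colon\cC_A^\dagger\to\cC_{A^T}^\dagger$ given by
$\Delta^A(x^\gamma y^\lambda\omega)=x^\lambda y^\gamma\,{*}\omega$, where
\[
{*}(e_{i_1}\cdots e_{i_k})=E^\vee_{A^T,i_1}\cdots E^\vee_{A^T,i_k}
\big(E_{A^T,1}\cdots E_{A^T,n}\cdot1\big)\,.
\]

\begin{lemma}\label{lem:delta}
The map $\Delta^A$ intertwines $D_A$, $\Theta_A$, $\#_A$, $\#_A^\vee$
with $D_{A^T}$, $\Theta_{A^T}$, $\#_{A^T}^\vee$, $\#_{A^T}$,
respectively.
\end{lemma}

\begin{proof}
Exchanging $x$ and $y$ takes the vertices $u_i,v_i$ of $\Gamma_A$ to the
vertices $v_i,u_i$ of $\Gamma_{A^T}$, together with their exponents. This
proves the last three claims and matches the operators $L_t$. It remains
to match the $c_t$. The definition of $*$ gives
${*}e_i=E^\vee_{A^T,i}{*}$ and ${*}e_i^\vee=E_{A^T,i}{*}$. From the first
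identity,
${*}E_{A,i}=\sum_{j,k}A_{ij}(A^{-1})_{jk}\,e_k^\vee{*}=e_i^\vee{*}$.
\end{proof}

\begin{theorem}[{\cite[Theorem 9.5]{AP}}]\label{thm:main}
Let $A$ be a Berglund-H\"ubsch matrix and let $p$ be a prime not dividing
$\det A$. Then $\Fr_A$ and $\TFr_A$ are chain maps of $\cB_A^\dagger$ and
of $\cC_A^\dagger$, and on $H(\cC_A^\dagger)$
\[
H(\Delta^A)H(\TFr_A)=H(\TFr_{A^T})H(\Delta^A)\,.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:degree} gives $p^{N_A}D_A=p\,D_Ap^{N_A}$, so $\Fr_A$
commutes with $D_A$ by Lemma~\ref{lem:theta}. So does $\TFr_A$, because
the twist is a scalar on each sector. By Lemma~\ref{lem:theta} again,
$\Theta_A$ preserves cocycles and coboundaries, and hence induces an
operator $H(\Theta_A)$. Proposition~\ref{prop:concentration} now gives
\[
H(\TFr_A)=H(\Theta_A)\,p^{\,n+\#_A^\vee}\,p^{(\#_A-\#_A^\vee)/2}
=H(\Theta_A)\,p^{\,n+(\#_A+\#_A^\vee)/2}\,.
\]
The same formula holds for $A^T$, and by Lemma~\ref{lem:delta} the map
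$H(\Delta^A)$ intertwines the two right-hand sides.
\end{proof}

\begin{remark}
In terms of the untwisted Frobenius and non-negative integer powers of
$p$, the same computation reads
$H(\Delta^A)H(\Fr_A)\,p^{\#_A}=H(\Fr_{A^T})H(\Delta^A)\,p^{\#_A^\vee}$.
\end{remark}

\section{Orbifold de Rham Cohomology}

Theorem~\ref{thm:main} is stated on $\cC_A^\dagger$ because that is where
$\Delta^A$ is defined. For completeness we verify that the other
complexes of \cite{AP} have the same cohomology, so that the theorem can
be read in any of them. The filtrations below follow \cite{AP} and
\cite{B}, while explicit estimates replace reduction modulo $p$.

Let $\cB_A\subseteq\cB_A^\dagger$ and $\cC_A\subseteq\cC_A^\dagger$ be
the subcomplexes of polynomials. Let $\DR_A^\orb\subseteq\cB_A$ be
spanned by the $x^\gamma v^be^I$ with $b\in[0,1)^n$ and $\gamma_j>0$ for
all $j\in I$. The operator $d_A^\vee$ vanishes on it. Reading $e_j$ as
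$dx_j/x_j$, it is the direct sum over $b$ of the de Rham complexes of the
fixed loci $\{x_j=0\text{ for }j\in T\}$, twisted by $e^{\pi W_A}$.

\begin{proposition}
The inclusions \textnormal{(1)} $\cC_A\subseteq\cC_A^\dagger$,
\textnormal{(2)} $\DR_A^\orb\subseteq\cB_A$, and \textnormal{(3)}
$\cC_A\subseteq\cB_A$, $\cC_A^\dagger\subseteq\cB_A^\dagger$ are
quasi-isomorphisms.
\end{proposition}

\begin{proof}
(1) Section 5 splits each nonzero sector into cells covered by
Lemma~\ref{lem:edge} or Lemma~\ref{lem:noedge}, and the homotopies
preserve polynomials. Cells of the first kind are acyclic in both
settings. For those of the second kind $\Pi$ takes polynomial values, so
it is a homotopy inverse of the inclusion. Now use the five lemma.

(2) Filtering by $\ext+Q_A^\vee$, which takes finitely many values, we
may replace $D_A$ by $d_A^\vee$. Then $\cB_A$ is a direct sum over
$\gamma$ and the class of $b$. On each summand the computation
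\eqref{eq:koszul} shows that $\prod_{\gamma_j=0}r_{v_j}e_j^\vee e_j$ is
homotopic to the identity. This operator is a projection onto the part of
$\DR_A^\orb$ in that summand.

(3) The quotient has a finite filtration whose $i$-th graded piece is
supported on the monomials with $a_1,\dots,a_{i-1}\geq0>a_i$. Filtering
further by $Q_A^\vee$, it suffices to show that this piece is acyclic for
$d_A$. There $L_{u_i}$ is injective, as one sees from the terms of lowest
weight, and a telescoping sum gives its inverse:
\[
L_{u_i}^{-1}m=\sum_{0\le k<-a_i}
\frac{(-1)^k\pi^{k+1}\,u_i^km}{a_i(a_i+1)\cdots(a_i+k)}
=\sum_{0\le k<-a_i}\frac{\pi^{k+1}}{k!}
\sum_{l=0}^k\binom kl\frac{(-1)^{k+l}}{a_i+l}\;u_i^km\,.
\]
Here $|\pi^k/k!|_p\le1$, and $(a_i+l)\det A$ is a nonzero integer of size
$O(w(m))$. So the $p$-adic absolute values of the coefficients are
$O(w(m))$, as are the weights of the $u_i^km$. Hence $L_{u_i}^{-1}$
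preserves overconvergent series as well as polynomials, and
$[d_A,L_{u_i}^{-1}E_{A,i}^\vee]=1$.
\end{proof}

\section{Examples}

\begin{example}
For $W_A=x_1^2x_2+x_2^3$ the graph is the path $u_2,v_2,u_1,v_1$. In the
sector with integral exponents, Lemma~\ref{lem:path} labels it free,
empty, occupied, empty. The element $m_0e^I$ of Lemma~\ref{lem:noedge} is
$x_1^2x_2e_1e_2$, of degree $2$. In the sector of $x_1x_2$ we have
$a=(\frac12,\frac16)$ and no vertex is free. The class $x_1x_2e_1e_2$ has
degree $2$, while its mirror, a multiple of $y_1y_2$, has degree $4$. The
twisted Frobenius acts on both as $p^3\Theta$. This agrees with
\cite[Table 2]{AP}.
\end{example}

\begin{example}
For a loop in three variables the graph is a hexagon, and in the sector
with integral exponents all six vertices are free. Splitting at $v_1$
confines the cohomology to degrees $3$ and $4$. Splitting at $u_1$
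confines it to degrees $2$ and $3$. Together the two cuts give
Proposition~\ref{prop:concentration} for this sector without computing a
connecting homomorphism.
\end{example}

\end{document}
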